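# Hypergraphs with the fewest matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keough and Radcliffe proved that, among graphs with $n$ vertices and $e$ edges, the lex or the colex graph has the fewest $k$-matchings. We prove the same exact statement for $r$-uniform hypergraphs, for every $r$ and every number of edges, provided $n\ge C_rk$. Below a constant edge density, lex is optimal for all $k$ simultaneously. The case $k=2$ determines the minimum in Ahlswede's disjoint pairs problem, and proves the Bollobás–Leader conjecture, for every fixed $r$ and all large $n$. The main tool is a sharp inequality for sums of i.i.d. random variables.

## 1. Introduction

An *$r$-graph* is a family $H$ of $r$-subsets of $[n]$, and its *density* is $|H|/\binom nr$. Let $m_k(H)$ count the sets of $k$ pairwise disjoint edges. Let $\mathcal L(n,e)$ and $\mathcal C(n,e)$ consist of the first $e$ sets in the lexicographic and colexicographic orders. Put
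$$N=\binom{n-1}{r-1},\qquad s(n,a)=\binom nr-\binom{n-a}r,\qquad D(v)=\deg(v)/N.$$

### Previous results

For $r=2$, Keough and Radcliffe [8] proved that every $H$ with $e$ edges satisfies
$$m_k(H)\ge\min\{m_k(\mathcal L(n,e)),\,m_k(\mathcal C(n,e))\},\tag{KR}$$
and likewise for the total number of matchings. The case $k=2$ is due to Ahlswede and Katona [2].

For $r\ge3$, the case $k=2$ is a question of Ahlswede [1]. Bollobás and Leader [4] conjectured that one of a list of families, which includes lex and colex, is always optimal. The best exact results I know concern $e\le s(n,\ell)$.

* Das, Gan and Sudakov [6] proved that lex minimises $m_2$ if $n>108r^2\ell(r+\ell)$, so that colex does for the complementary sizes. They also proved that lex minimises $m_k$ if $n>n_1(r,k,\ell)$, and indicated a bound exponential in $k$ and quartic in $\ell$.
* Balogh, Das, Liu, Sharifzadeh and Tran [3] proved the case $k=2$ for $n\ge Cr^2\ell^3$.

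For fixed $r$, these results cover only densities within $O(n^{-1/2})$ of $0$ or $1$. Deciding when the minimum is *zero* is the Erdős matching conjecture. Frankl [7] proved it in a linear range, and Chi, Sun and Wang [5] recently proved it for fixed $r$ and large $k$.

### New results

**Theorem 1.** For every $r\ge3$ there is $C_r$ such that, if $n\ge C_rk$, then (KR) holds for every $e$ and every $r$-graph with $n$ vertices and $e$ edges. Moreover, for every $\varepsilon>0$ and $n\ge C_{r,\varepsilon}k$, lex is optimal at densities at most $\frac12-\varepsilon$, and colex at densities at least $\frac12+\varepsilon$.

**Theorem 2.** For every $r\ge3$ there is $\varepsilon_r>0$ such that every $r$-graph $H$ of density at most $\varepsilon_r$ satisfies $m_k(H)\ge m_k(\mathcal L(n,|H|))$ for all $k$. In particular, lex has the fewest matchings in total in this range.

**Theorem 3.** Fix $r\ge3$, and let $H_n$ be $r$-graphs whose densities tend to $p\ge\frac12$. Then
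$$\frac1n\sum_vD(v)^2\le p^{2-1/r}+o(1).$$
Suppose equality holds asymptotically. Then along a subsequence $H_n$, or possibly its complement if $p=\frac12$, differs in $o(n^r)$ edges from a clique with isolated vertices.

Unlike for graphs, Theorem 1 needs some lower bound on $n$. Following a construction in [3], take $r=4$ and $n=11$. Let $H$ consist of all $4$-subsets of $\{2,\dots,8\}$ and all $4$-sets containing $1$ except $\{1,9,10,11\}$. Then $e=154$ and $m_2(H)=665$, while lex and colex give $680$ and $735$.

Our constants are not explicit. The range $k>n/C_r$ at densities above $\varepsilon_r$ remains open.

Sections 2, 3 and 4 prove Theorems 3, 2 and 1, respectively. Throughout, $r\ge3$ is fixed, and auxiliary letters are local to each section.

## 2. A sharp inequality for i.i.d. sums

For a bounded random variable $X$ with independent copies $X_i$, put $S=X_1+\dots+X_r$ and
$$\mathcal J(X)=\min_\delta\mathbb E|\delta+S|-\tfrac r2\operatorname{Var}X,\qquad v_r=2^{1/r}-1.$$

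**Proposition 4.** The maximum of $\mathcal J$ is $rv_r/2$. If $X$ is a maximiser with mean zero, then $X$ or $-X$ takes only the values $1$ and $-v_r$.

We show that a maximiser is strongly skewed (§2.2), and then compare its lower tail (§2.3) with its upper tail (§2.4).

### 2.1 Optimality conditions

Let $f$ be a symmetric $[-1,1]$-valued function of i.i.d. variables $\omega_1,\dots,\omega_r$, with mean zero. If $X_i=\mathbb E[f\mid\omega_i]$, then $\mathbb E|\delta+S|\ge\mathbb E[f\cdot(\delta+S)]=r\mathbb EX^2$, so
$$\mathcal J(X)\ge\tfrac r2\mathbb EX^2.\tag{1}$$
Take $f=1$ if some $\omega_i$ lies in a fixed set of probability $1-2^{-1/r}$, and $f=-1$ otherwise. This gives $X\in\{1,-v_r\}$ and $\sup\mathcal J\ge rv_r/2$.

Conversely, let $X$ be centred and let $\delta$ attain the minimum in $\mathcal J(X)$. Since $-\delta$ is a median of $S$, we can choose $\operatorname{sgn}0\in[-1,1]$ so that $f=\operatorname{sgn}(\delta+S)$ has mean zero. With $\tilde X=\mathbb E[f\mid X_1]$, (1) gives
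$$\mathcal J(X)=r\mathbb EX_1\tilde X-\tfrac r2\mathbb EX^2\le\mathcal J(\tilde X)-\tfrac r2\mathbb E(X_1-\tilde X)^2.$$
So the supremum may be taken over laws on $[-1,1]$, and it is attained by weak compactness. Also, every centred maximiser satisfies $X_1=\tilde X$.

Fix a centred maximiser $X$, with law $\mu$ and support $\mathcal S\subseteq[-1,1]$. Put
$$v=\mathbb EX^2,\qquad w=rv,\qquad m=w-v/2.$$
Then $\min_\delta\mathbb E|\delta+S|=w$, $\mathcal J(X)=w/2$, and $(1+v)^r\ge2$.

Let $I$ be the compact interval of minimising $\delta$, and set
$$R_\delta(x)=m+x^2/2-\mathbb E|\delta+x+X_2+\dots+X_r|.$$
For $\delta\in I$ we have $\int R_\delta\,d\mu=0$. Given a finitely supported law $\nu$, let $\mu_t=(1-t)\mu+t\nu$, with minimising shift $\delta_t$. Then
$$\mathcal J(\mu_t)=\big(\mathbb E|\delta_t+S|-w/2\big)-rt\int R_{\delta_t}\,d(\nu-\mu)+O(t^2).$$
The bracket is at least $\mathcal J(\mu)\ge\mathcal J(\mu_t)$. Letting $t\downarrow0$ along a subsequence gives $\delta\in I$ with $\int R_\delta\,d\nu\ge0$. Since $R_\delta$ is continuous and concave in $\delta$, the minimax theorem gives a single $\delta\in I$ with $R_\delta\ge0$ everywhere.

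Fix this $\delta$. Write $R=R_\delta$, $Z=\delta+S$ and $T=Z-X_1$. Then
$$\mathbb E|T+x|=m+x^2/2-R(x),\qquad R\ge0,\qquad R=0\text{ on }\mathcal S.\tag{2}$$
At $x\in\mathcal S$, the convex function $\mathbb E|T+x|$ touches the parabola from below, so it is differentiable there with derivative $x$. Thus
$$\mathbb P(T+x=0)=0,\qquad\mathbb E\operatorname{sgn}(T+x)=x,\qquad\mathbb E[T\operatorname{sgn}(T+x)]=m-x^2/2.\tag{3}$$
Subtracting these identities at points $x'<x$ of $\mathcal S$ gives
$$\mathbb P(x'<-T<x)=\frac{x-x'}2,\qquad\mathbb E[-T\mid x'<-T<x]=\frac{x+x'}2.\tag{4}$$
The tangent lines at $x'$ and $x$ give $R(t)\le\frac12\min(t-x',x-t)^2$ on $[x',x]$. Hence
$$\int_{x'}^xR\le(x-x')^3/24.\tag{5}$$

### 2.2 A maximiser is skewed

Write $\mathbb EX^3=v\xi$, $\kappa=w\xi$ and $\kappa_4=r\mathbb EX^4$. Changing signs if necessary, assume $\xi\ge0$. Define
$$\eta=1-v-\xi=\mathbb E[(1-X)(X+v)^2]/v\ge0.$$
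Our goal is to show that $\eta=0$.

We use the identity $\mathbb E[Z\phi(Z)]=\delta\,\mathbb E\phi(Z)+r\,\mathbb E[X_1\phi(T+X_1)]$. By (2) and (3),
$$\mathbb E\operatorname{sgn}Z=0,\qquad\mathbb E|Z|=w,\qquad\mathbb EZ|Z|=\delta w+\kappa/2.$$
The function $x\mapsto\mathbb E[(T+x)|T+x|]$ has derivative $2m+x^2-2R(x)$. If $R_1'=R$, then (5) gives
$$2\operatorname{Cov}(X,R_1(X))\le\tfrac1{24}\mathbb E(X_1-X_2)^4=\tfrac1{12}\mathbb EX^4+\tfrac14v^2.$$
Consequently
$$\mathbb E|Z|^3\ge\delta^2w+\delta\kappa/2+2w^2-\tfrac54wv+\kappa_4/4.$$
Also $\mathbb EZ^4=\delta^4+6\delta^2w+4\delta\kappa+\kappa_4+3w^2-3wv$.

Let $U=Z^2-2|Z|$, whose mean is $\delta^2-w$. The terms in $\kappa_4$ cancel, and we obtain
$$\operatorname{Var}U\le4\delta^2w+2\delta\kappa+4\delta^2-2w(3w-2-v).$$
The centred variables $S$ and $\operatorname{sgn}Z-S$ are orthogonal, with variances $w$ and $1-w$. The latter is positive because the support of $S$ has at least three points. Their covariances with $U$ are $2\delta w$ and $\kappa/2-\delta(w+2)$. Bessel's inequality now gives
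$$
\begin{aligned}
2w(3w-2-v)&\le2\delta\kappa+4\delta^2-\frac{(\kappa/2-\delta(w+2))^2}{1-w}\\
&=\frac{-w(w+8)\delta^2+(4-w)\kappa\delta-\kappa^2/4}{1-w}\le\frac{4\kappa^2}{w(w+8)}.
\end{aligned}
$$
That is,
$$(w+8)(3w-2-v)\le2\xi^2.\tag{6}$$

Since $w\ge3v$ and $\xi\le1-v$, this forces $v<4/15$. Since $(1+v)^r\ge2$, we have $w\ge w_0:=v\ln2/\ln(1+v)$. We use the standard bounds
$$1+v/2-v^2/12\le w_0/\ln2\le1+v/2.\tag{7}$$
They give $3w-2-v\ge0.0794+0.0397v-0.174v^2\ge0.0776$, so $\xi\ge0.58$ by (6). Substituting $w=m+v/2$ and $\xi\le1-\eta$ in (6) also bounds $m$. In summary,
$$v<\tfrac4{15},\qquad0\le\eta\le0.42-v,\qquad m\le\tfrac23-\tfrac v6+\tfrac1{13}(1-\eta)^2.\tag{8}$$

### 2.3 The lower tail

Put $c=m-\frac12-\delta$. We claim that
$$0\le c\le0.15\,\eta.\tag{9}$$

Let $G_j(x)=2\mathbb E[(T+x)_-^j]$, where $t_-=\max(-t,0)$. Then
$$G_1(x)=c+(1-x)^2/2-R(x),\qquad G_2'=-2G_1.$$
In particular $c=G_1(1)+R(1)\ge0$.

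Let $b=\max\mathcal S$ and $a=1-b$. By (3), $2\mathbb P(T+b<0)=a$. If $a=0$, then $c=0$, so assume $a>0$. Since $0\le\mathbb E[(b-X)(X+v)^2]=v\eta-av(1+v)$, we have $a\le\eta$.

Cauchy–Schwarz gives $G_2(b)\ge(c+a^2/2)^2/a$. By (5), every $x\in\mathcal S$ satisfies
$$G_2(x)\ge\frac{(c+a^2/2)^2}a+2c(b-x)+\frac{(1-x)^3-a^3}3-\frac{(b-x)^3}{12}.$$
Averaging over $X$ gives
$$\mathbb EG_2(X)\ge\frac{c^2}a+c(1+b)+\frac{1+ab}4+v-\frac{v(b+\xi)}4.$$
On the other hand,
$$\mathbb EG_2(X)=\mathbb EZ^2-\mathbb EZ|Z|=\Big(c+\frac{1+v}2\Big)^2+w\Big(\frac\eta2-c\Big).$$
Comparing the two, we get
$$\frac{m\eta}2\ge\Big(m-\frac v2\Big)c+\frac{b(c+a/2)^2}a+\frac{va}4.$$

The right side increases with $c$. If (9) fails, this inequality therefore holds with $0.15\eta$ in place of $c$. Write $a=0.3\eta u$, where $0<u\le10/3$. Dividing by $0.15\eta$ and using (8) gives
$$\frac73\Big(\frac23+\frac{(1-\eta)^2}{13}\Big)\ge(1-0.3\eta u)\frac{(1+u)^2}{2u}+v\Big(\frac u2-\frac19\Big).$$
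The left side is below $1.74$. If $u<2/9$, the right side exceeds $3$, which is impossible.

Otherwise we may drop the last term. The left side is convex in $\eta$ and the right side is linear, so it suffices to refute the inequality at $\eta=0$ and $\eta=0.42$. At $\eta=0$ the right side is at least $2$. At $\eta=0.42$ the left side is below $1.62$, while the right side exceeds $1.62$, because
$$(1-0.126u)(1+u)^2-3.24u=(1-0.3u)(0.92-1.09u+0.42u^2)+0.08+0.001u^2>0.$$
Here the quadratic factor has negative discriminant. This proves (9).

### 2.4 The upper tail

Put
$$Y_i=\frac{X_i+v}{1+v},\qquad\pi=\frac v{1+v},\qquad\gamma=\frac c{1+v},\qquad\epsilon=\frac\eta{2(1+v)}.$$
Each $Y_i$ has mean $\pi$ and variance $\pi(1-\pi)$. By (9), $\gamma\le0.3\epsilon$. With $W=\frac12+\gamma-Y_2-\dots-Y_r$, we have $Z=(1+v)(Y_1-W)$.

Suppose for a contradiction that $\eta>0$. For $s\ge0$, write $z=e^{-s}$ and $y=1-z$, and define
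$$\Lambda=\mathbb Ee^{-sY_1},\qquad\Lambda_0=1-\pi y,\qquad P(s)=2\Lambda^{-r}\,\mathbb E\big[e^{-s\sum Y_i};Z>0\big].$$
Then $P(0)=1$ and $P\ge0$. We will show that $\int_0^\infty(-P')\,ds>1$.

**The derivative of $P$.** Under the tilted product measure, $-P'$ is $2r$ times the covariance of $Y_1$ and $1_{Z>0}$. Take independent copies $Y,Y'$ of $Y_1$, independent of $W$. Writing the covariance in terms of them gives
$$-P'=r\pi e^{-(1+\gamma)s}\Lambda^{-r-1}A,\qquad A(s)=\frac2\pi\,\mathbb E\big[(Y-Y')e^{s(1/2+W-Y-Y')};\,Y'<W<Y\big].\tag{10}$$
By (4), between two support points $t'<t$ of $Y$, the variable $W$ has mass $(1+v)(t-t')/2$ and conditional mean $(t+t')/2$. Hence
$$A(0)=1,\qquad A'(0)=\frac12\Big(1-\frac{\operatorname{Cov}(Y,Y^2)}{\operatorname{Var}Y}\Big)=\epsilon.$$
As a positive mixture of exponentials, $A$ is log-convex. So $A'/A\ge\epsilon$.

Every gap $(x',x)$ of $\mathcal S$ has length at most $1+v$. This is clear unless $x'<0<x$. In that case $0\le\mathbb E[(X-x)(X-x')]=v+xx'$, so $x-x'\le1-xx'\le1+v$.

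Thus $[t',t]$ can be cut at support points of $Y$ into finitely many pieces of length at most $1$. On each piece apply Jensen's inequality, together with $\sinh(sh/2)\le h\sinh(s/2)$ for $0\le h\le1$. Summing over the pieces gives
$$\mathbb E[e^{sW};t'<W<t]\ge\frac{1+v}2\cdot\frac{e^{st}-e^{st'}}{2\sinh(s/2)}.$$
Therefore
$$\pi(1-\pi)yA\ge\operatorname{Cov}(Y,-e^{-sY})=\Lambda'+\pi\Lambda.$$

Set $g=A\Lambda_0/\Lambda-1$ and $\lambda=\pi(1-\pi)y/\Lambda_0\in[0,\pi]$. Since $\Lambda_0'+\pi\Lambda_0=\pi(1-\pi)y$, we obtain
$$(\ln(\Lambda/\Lambda_0))'\le\lambda g,\qquad(\ln(1+g))'\ge\epsilon-\lambda g,\qquad g(0)=0.\tag{11}$$
It follows that $g\ge0$. Moreover $g'\ge\epsilon-\pi g$ whenever $g\le\epsilon/\pi$. Writing $x=(1-\pi)y$, we conclude that
$$g\ge\epsilon\,\frac{1-(1-y)^\pi}\pi\ge\epsilon y\sum_{j\ge0}\frac{x^j}{j+1}.\tag{12}$$
The last step compares the binomial series term by term.

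Let $K(s)=\int_0^s\lambda g$ and $M=r\pi z\Lambda_0^{-r-1}e^{-\gamma s-rK}$. By (10) and (11),
$$-P'\ge(1+g)M.\tag{13}$$

**A comparison function.** Define
$$\varphi=\frac{(1+vz)^r-1}{z((1+v)^r-1)},\qquad\Omega=\frac{(1+vz)\varphi}w,\qquad Q=(1+\gamma y)\,z\varphi\Lambda_0^{-r}e^{-\gamma s-rK}.$$
Then $Q(0)=1$ and $Q(\infty)=0$. Also
$$-(z\varphi\Lambda_0^{-r})'=\frac{r\pi z\Lambda_0^{-r-1}}{(1+v)^r-1}\le r\pi z\Lambda_0^{-r-1}.$$
Differentiating $Q$ therefore gives
$$-Q'/M\le1+\gamma y\big(1+(1+\gamma)\Omega\big)+(1+\gamma y)x\varphi g.$$
By (13), we will have $-P'>-Q'$ for all $s>0$, and hence the desired contradiction, once we prove
$$\gamma y\big(1+(1+\gamma)\Omega\big)<\big(1-(1+\gamma y)x\varphi\big)g.\tag{14}$$

Both $\varphi$ and $\Omega$ are polynomials in $z$ with positive coefficients, so they lie below their chords on $[0,1]$. At $z=0$ we have $\varphi\le w_0$ and $\Omega\le1$. For the first of these bounds, note that $tv/((1+v)^t-1)$ decreases in $t$.

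By (8) and (9), $c\le0.063-0.15v$. By (7) and (8), $(1+v)(1-w_0)\ge0.3068-0.133v$ and $w\ge0.693(1+0.47v)$. Hence
$$(1+\gamma y)\varphi\le1-(1-w_0-\gamma)y\le1-0.24x,$$
$$(1+\gamma)\Omega\le z\,\frac{1+v+c}w+y(1+\gamma)\le1.66z+1.07y\le1.66-0.59x.$$
So the left side of (14) is at most $\epsilon y(0.798-0.177x)$. By (12), the right side is at least
$$\epsilon y(1-x+0.24x^2)\sum_{j\ge0}\frac{x^j}{j+1}\ge\epsilon y\,(1-0.5x+0.073x^2+0.036x^3+0.03x^4).$$
Here we used that, for $j\ge2$, the coefficient of $x^j$ is $\frac{0.24}{j-1}-\frac1{j(j+1)}>0$.

The difference of the two bounds is $\epsilon y\,q(x)$, where
$$q(x)=0.202-0.323x+0.073x^2+0.036x^3+0.03x^4.$$
This polynomial is convex on $[0,1]$, with $q(0.9)>0.016$ and $-0.017<q'(0.9)<0$. So $q>0$ on $[0,1]$, proving (14).

Thus $\eta=0$. Then $X\in\{1,-v\}$ and $c=0$. The $Y_i$ are Bernoulli variables, and $Z<0$ exactly when they all vanish. Therefore $(1-\pi)^r=\frac12$, that is, $v=v_r$. This proves Proposition 4. ∎

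### 2.5 Proof of Theorem 3

Choose $\theta\le1$ with $\theta^rp=\frac12$, and add isolated vertices until there are $(1+o(1))n/\theta$ vertices. This multiplies the mean of $D^2$ by $\theta^{2r-1}+o(1)$, so it suffices to treat density $\frac12$. (A similar reduction is used in [5] for a different inequality.)

Let $f$ be $1$ on ordered edges and $-1$ on all other $r$-tuples of vertices. Then $\mathbb Ef=o(1)$, and $X^{(n)}=\mathbb E[f\mid\omega_1]=2D(\omega_1)-1+o(1)$. As in (1), $\mathcal J(X^{(n)})\ge\frac r2\mathbb E(X^{(n)})^2-o(1)$. Proposition 4 gives $4\mathbb ED^2-1\le v_r+o(1)$, which is the required bound.

In the case of equality, a subsequential limit law is a centred maximiser. So a fraction $1-2^{-1/r}+o(1)$ of the vertices have degree $o(N)$, either in the hypergraph or in its complement. By the edge count, the other vertices span all but $o(n^r)$ edges of a clique there. If $p>\frac12$, the added isolated vertices exclude the complementary alternative. ∎

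## 3. Sparse hypergraphs: proof of Theorem 2

Let $K(A)$ be the family of all $r$-sets meeting $A$. Call $G$ *star-like* if $K(A)\subseteq G\subseteq K(A\cup\{w\})$ for some $A$ and $w$. Lex is star-like, and so is the complement of colex.

The sets in $K(A\cup\{w\})\setminus K(A)$ pairwise intersect and are equivalent under symmetry. So $m_k$ of a star-like family depends only on $n$, $k$ and the size of the family. The same holds for complements of star-like families.

Write $f_k(n,e)=m_k(\mathcal L(n,e))$ and $g_k(n,a)=f_k(n,s(n,a))$. On $[s(n,a-1),s(n,a)]$, the function $f_k(n,\cdot)$ is linear with slope $g_{k-1}(n-r,a-1)$. Its linear interpolation is therefore convex and nondecreasing. We write $H-U$ for the result of deleting the vertex set $U$.

Suppose Theorem 2 is false. Every counterexample has $k\ge2$ and $e>s(n,k-1)$, so $k/n\to0$ when the density tends to zero. Hence for each $\varepsilon>0$ there is a counterexample with $e\le\varepsilon\binom{n-rk}r$. Choose such an $(H,k)$ with $n$ least, and let $\varepsilon\to0$ along a sequence.

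Define $\ell$ by $s(n,\ell-1)<e\le s(n,\ell)$, and put $Y=s(n,\ell)-e$. Then $2\le k\le\ell=o(n)$.

### Step 1: a vertex of large degree

Let $\psi=f_{k-1}(n-r,\cdot)$. By minimality and Jensen's inequality,
$$km_k(H)=\sum_{E\in H}m_{k-1}(H-E)\ge e\,\psi\Big(\frac1e\sum_{E\in H}|H-E|\Big).$$
For $E\in L=\mathcal L(n,e)$, put $x_E=\max\{|L-E|,\,s(n-r,\ell-2)\}$. Each $L-E$ is star-like, and $x_E\le s(n-r,\ell-1)$. So all the $x_E$ lie in one linear piece of $\psi$, and $km_k(L)\le e\,\psi(\frac1e\sum x_E)$. Since $m_k(H)<m_k(L)$, we get $\sum_{E\in H}|H-E|<\sum_{E\in L}x_E$.

Put $t=e-s(n,\ell-1)=N-Y-o(N)$. We have $e-x_E\ge N$ for the $e-t$ edges meeting $[\ell-1]$, and $e-x_E\ge t$ for the others. Therefore
$$\sum_v\deg_H(v)^2\ge\sum_{E\in H}(e-|H-E|)\ge eN-t(N-t).$$

As in [6], we now separate large and small degrees. Let $\theta=(\ell/n)^{1/3}$. At most $re/(\theta N)\le r\ell/\theta$ vertices have degree at least $\theta N$, and only $O(\theta e)$ edges contain two of them. Writing $d_{\max}$ for the maximum degree, we obtain
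$$\sum_v\deg_H(v)^2=\sum_{E\in H}\sum_{v\in E}\deg_H(v)\le e\,(d_{\max}+o(N)).$$
Since $e\ge2t$, it follows that
$$N-d_{\max}\le Y/2+o(N).\tag{15}$$

### Step 2: removing vertices of large degree

Choose $v_i$ of maximum degree in $H-\{v_1,\dots,v_{i-1}\}$. Let $X_u$ count the non-edges meeting $\{v_1,\dots,v_u\}$, and put $c=1/(10r)$. Pass to a subsequence along which $Y/N$ converges.

If the limit is positive, take $u=1$. Otherwise take the largest $u\le\ell-1$ with $X_u\le(1-c)N$. By (15), in both cases $u\ge1$ and $X:=X_u\le(1-c)N$. We may assume that $X/N$ converges too. Put
$$U=\{v_1,\dots,v_u\},\quad H'=H-U,\quad n'=n-u,\quad a=\ell-u,\quad e_0=s(n',a)-Y.$$
Then $|H'|=e_0+X$, and
$$|H'|=e-s(n,u)+X\le e-cuN\le\varepsilon\binom{n-u-r-rk}r.$$
By minimality, the lex lower bound holds for all $j\le k$ in $H'$, and also in $H'$ with any $r-1$ vertices deleted.

Let $\hat H=K(U)\cup H'$. The union bound gives
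$$m_k(H)\ge m_k(\hat H)-X\max_{F\in K(U)}m_{k-1}(\hat H-F).$$
Every $r$-set meeting $U$ is an edge of $\hat H$, so deleting an outside vertex in place of a vertex of $U$ leaves at least as many matchings. The maximum is thus attained by some $F$ with $|F\cap U|=1$. Let $S=F\setminus U$ and $N_j=\binom{n'-r(j-1)}{r-1}$.

Classify matchings by their edges that avoid $U\setminus F$. The lower bound above becomes
$$\sum_jg_{k-j}(n-rj,u-1)\,\big[m_j(H')+N_jm_{j-1}(H')-Xm_{j-1}(H'-S)\big].$$
Abbreviate $f_j(n',\cdot)$ to $f_j$. The number $m_k(L)$ is the same sum with the bracket replaced by $f_j(e_0)+N_jf_{j-1}(e_0)$. So we obtain a contradiction if, for all $j\le k$,
$$m_j(H')+N_jm_{j-1}(H')-Xm_{j-1}(H'-S)\ge f_j(e_0)+N_jf_{j-1}(e_0).\tag{16}$$

### Step 3: proof of (16)

For $j\le1$, (16) is an equality. For $j>a+1$ its right side vanishes, and its left side is nonnegative because $X\le N_j=(1-o(1))N$. So assume $2\le j\le a+1$. All estimates below are uniform in $j$.

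**Case A: $a=1$.** Here $j=2$, and (16) says that $m_2(H')\ge X(|H'-S|-N_2)$. A full star on the vertex set of $H'-S$ has exactly $N_2$ edges. The lex bound and convexity give
$$m_2(H'-S)\ge(1-o(1))N\,(|H'-S|-N_2)_+,$$
which suffices.

**Case B: $X/N$ or $Y/N$ has a positive limit.** Let $\Gamma=g_{j-1}(n'-r,a-1)$ and $\sigma=g_{j-2}(n'-r,a-1)$. These are the slopes of $f_j$ and $f_{j-1}$ on $[s(n',a-1),s(n',a)]$.

In a random $i$-matching of $K(A)$, with $|A|=o(n)$, a given vertex outside $A$ is covered with probability $O(i/n)$, by symmetry. So changing the number of vertices by $O(1)$ changes $g_i$ by a factor $1+O(i/n)$. Also $(j-1)\Gamma\le aN\sigma$, so $j\Gamma/n=o(N\sigma)$. Splitting according to whether one fixed vertex of $A$ is covered now gives
$$g_{j-1}(n'',a)=\Gamma+(1+o(1))N\sigma\qquad\text{for }n''\in\{n'-r,\,n'\}.$$
Consequently,
$$
\begin{aligned}
f_j(e_0+X)-f_j(e_0)&\ge X\Gamma+(1-o(1))(X-Y)_+N\sigma,\\
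f_{j-1}(e_0+X)-f_{j-1}(e_0)&\ge X\sigma,\\
f_{j-1}(e_0)&=\Gamma+(1+o(1))N\sigma-Y\sigma.
\end{aligned}
$$
The left side of (16) is at least $f_j(e_0+X)+(N_j-X)f_{j-1}(e_0+X)$. It therefore exceeds the right side by at least
$$\sigma\big[(X-Y)_+N+X(Y-X-o(N))\big].$$
If $Y/N$ has a positive limit, this is nonnegative by (15). Otherwise $X/N\to x\in(0,1)$, and the bracket equals $(x-x^2+o(1))N^2>0$.

**Case C: $a\ge2$ and $X,Y=o(N)$.** By the choice of $u$, we have $X_{u+1}>(1-c)N$. So $H'$ has maximum degree at most $(c+o(1))N$, and each of its edges meets at most $N/9$ edges. Thus
$$jm_j(H')\ge\big(e_0+X-(j-1)N/9\big)\,m_{j-1}(H').$$
The edges of $\mathcal L(n',e_0)$ split by least vertex into $a$ intersecting classes, each of size at least $N/2$. Thus
$$jf_j(e_0)\le\big(e_0-(j-1)N/2\big)\,f_{j-1}(e_0),$$
where the factor in parentheses is nonnegative. Since $m_{j-1}(H')\ge f_{j-1}(e_0)$ and $N/9+X\le N/2$, we get $m_j(H')-Xm_{j-1}(H')\ge f_j(e_0)$. This implies (16), and completes the proof of Theorem 2. ∎

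## 4. Dense hypergraphs: proof of Theorem 1

Consider any sequence of $r$-graphs $H$, each minimising $m_k$ for its $n$ and $e$, with $2\le k=o(n)$ and density tending to $p>0$. We show that along a subsequence one of the following holds:

* $p\le\frac12$ and $m_k(H)=m_k(\mathcal L(n,e))$;
* $p\ge\frac12$ and $m_k(H)=m_k(\mathcal C(n,e))$.

Together with Theorem 2, this rules out every sequence of counterexamples to Theorem 1.

### 4.1 Reduction to degrees

Put $\Sigma(G)=\frac12\sum_vD(v)^2$ and $D(F)=\sum_{v\in F}D(v)$.

Let $H_0$ be any $r$-graph with $e-1$ edges, and let $M$ be a uniformly random ordered $(k-1)$-matching in it. Given all the other edges of $M$, any one edge is uniform among $e-O(kN)=(1-o(1))e$ choices. At most $rN$ of these choices meet a given $r$-set $F$. If the other edges avoid $F$, then $ND(F)-O(kn^{r-2})$ of them do.

In particular, two edges of $M$ meet $F$ with probability $O(k^2N^2/e^2)=o(kN/e)$. Hence, uniformly,
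$$\mathbb P(M\text{ meets }F)=\frac{(k-1)N}e\,(D(F)+o(1)).$$
For non-edges $E,F$ of $H_0$, we have $m_k(H_0\cup\{E\})=(1+o(1))(e/k)\,m_{k-1}(H_0)$. Therefore
$$\ln\frac{m_k(H_0\cup\{F\})}{m_k(H_0\cup\{E\})}=-\frac{k(k-1)N}{e^2}\big(D(F)-D(E)+o(1)\big).$$
The same swap changes $\Sigma$ by $(D(F)-D(E)+o(1))/N$. Summing over a sequence of swaps, we see that the minimiser $G=H$ satisfies, uniformly in $G'$,
$$\Sigma(G')-\Sigma(G)\le o\big(|G\triangle G'|/N\big)\qquad\text{whenever }|G'|=|G|.\tag{17}$$
Complementation preserves these differences, so the complement $\bar H$ also satisfies (17).

Take whichever of $H,\bar H$ has limiting density at least $\frac12$, and compare it with colex in (17). This shows that it attains equality in Theorem 3. So along a subsequence, some $G\in\{H,\bar H\}$ satisfies
$$|G\triangle K(A_0)|=o(n^r),\qquad|A_0|/n\to\alpha,\qquad(1-\alpha)^r\ge\tfrac12.\tag{18}$$
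Here $p\le\frac12$ if $G=H$, and $p\ge\frac12$ if $G=\bar H$.

### 4.2 Exact structure

Put $\Delta=(1-\alpha)^{r-1}$, $d=1-\Delta$ and $\beta=(r-1)\alpha(1-\alpha)^{r-2}$. Then $\alpha<1/r$, $d<\Delta$ and $\beta<\Delta$. Call $D(v)-d$ the *weight* of $v$ in $G$. The weight of a set is the sum of the weights of its vertices.

**Lemma 5.** If $G$ satisfies (17) and (18), then along a subsequence there is a set $A$, with $|A|=(\alpha+o(1))n$, for which one of the following holds.

* **(a)** $G=K(A)\cup P$, where the edges of $P$ avoid $A$ and $|P|=o(N)$.
* **(b)** Every edge meets $A$, every $r$-set with at least two vertices in $A$ is an edge, and the weights in $A$ are bounded below by a positive constant.

*Proof.* Applied to a single swap, (17) says that
$$\text{no non-edge outweighs an edge by more than }o(1).\tag{19}$$
By (18), all but $o(n)$ vertices have weight $\Delta1_{A_0}+o(1)$. So all but $o(N)$ of the $(r-1)$-sets $S$ have weight $\Delta|S\cap A_0|+o(1)$.

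Order the $(r-1)$-sets by decreasing $|S\cap A_0|$. By (19), the link of each vertex is an initial segment of this order, up to $o(N)$ sets. Let $\tau$ be the decreasing rearrangement on $[0,1]$ of a $\mathrm{Bin}(r-1,\alpha)$ variable. Thus $\tau=0$ on $(d,1)$, $\tau=1$ on $(d-\beta,d)$, and $\tau\ge2$ on $(0,d-\beta)$.

*Exchanging links.* Take a bounded set of vertices with limiting weights $x_i$. Replace their links by initial segments of limiting weights $x_i'$, keeping the total number of edges fixed. Edges containing two of these vertices number $o(N)$ and are negligible.

Every other normalised degree changes by $O(1/n)$, so those vertices contribute linearly to the change in $\Sigma$, up to $o(1)$. Since $\sum x_i=\sum x_i'$, the total change is
$$\sum_i\Big(\frac{x_i'^2-x_i^2}2+\Delta\int_{d+x_i}^{d+x_i'}\tau\Big)+o(1)=\sum_i\big(\rho(x_i)-\rho(x_i')\big)+o(1),$$
where
$$\rho(x)=\frac{x(\Delta-x)}2+\Delta\int_{d+x}^d\tau\qquad(-d\le x\le\Delta).$$

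Let $\chi$ be the $\Delta$-periodic function equal to $x(\Delta-x)/2$ on $[0,\Delta]$. Then $\rho\ge\chi$, with equality exactly on $[-\beta,\Delta]$. Also $\chi(x+x')<\chi(x)+\chi(x')$ unless $x$ or $x'$ is a multiple of $\Delta$.

Call a vertex *exceptional* if, along a subsequence, its weight tends to a limit outside $\{0,\Delta\}$. Take one or two exceptional vertices. If $\alpha>0$, add two vertices of limiting weight $\Delta$. We can redistribute these weights so that one lies in $[0,\Delta]$ and all the others lie in $\{0,\Delta\}$. By (17),
$$\sum_i\rho(x_i)\le\chi\Big(\sum_ix_i\Big).$$
So there cannot be two exceptional vertices. Along a subsequence, all weights are therefore uniformly $o(1)$ or $\Delta-o(1)$, with at most one exception $w$. Its limiting weight $x$ lies in $[-\beta,0)\cup(0,\Delta)$.

Let $A$ consist of the vertices of weight $\Delta-o(1)$, together with $w$ if $x>0$. Then $|A\triangle A_0|=o(n)$. By its degree, every vertex of $A$ lies in an edge containing no other vertex of $A$. We now apply (19) in three cases.

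*Case $x>0$.* The vertex $w$ lies in an edge of weight $x+o(1)$ and in a non-edge of weight at least $x-o(1)$. Sets avoiding $A$ have weight $o(1)$. Sets with two vertices in $A$ have weight at least $\Delta+x-o(1)$. So (b) holds.

*Case $x<0$.* By its degree, $w$ lies in a non-edge meeting $A$. This non-edge has weight at least $\Delta-\beta-o(1)$, so no edge avoids $A$. Some edge has weight at most $\Delta+o(1)$, while sets with two vertices in $A$ have weight at least $2\Delta-\beta-o(1)$. So (b) holds.

*No exceptional vertex.* If every edge meets $A$, then (b) follows in the same way. Otherwise (19) gives $K(A)\subseteq G$. The remainder $P$ has maximum degree $o(N)$, since the vertices outside $A$ have weight $o(1)$.

Suppose that $|P|\ge\theta N$ along a subsequence, for a constant $0<\theta<\Delta$. Move $\lfloor\theta N\rfloor$ edges of $P$ to non-edges through a single vertex. The linear change in $\Sigma$ is $o(1)$, and the quadratic change is at least $\theta^2/2-o(1)$. This contradicts (17), so (a) holds. ∎

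### 4.3 Completion

It suffices to find a minimiser for which $G$ is star-like.

**Alternative (a).** If $G=H$, each edge of $P$ lies in the same number of $k$-matchings whose other edges belong to $K(A)$. These are all the matchings that use $P$ when $P$ is intersecting.

If $G=\bar H$, then $H$ is a clique with the edges of $P$ removed. The union bound on the number of matchings destroyed is exact when $P$ is intersecting.

In both cases, moving $P$ into a single star outside $A$ does not increase $m_k(H)$. The resulting $G$ is star-like.

**Alternative (b).** We use a hypergraph version of the bipartite theorem of [8], which we prove by averaging. Let $H_1$ consist of the edges of $H$ that meet $A$ exactly once. The rest of $H$ is invariant under all permutations preserving $A$. Hence
$$m_k(H)=\sum_jc_j\,m_j(H_1),$$
with coefficients $c_j\ge0$ that do not depend on $H_1$.

Since $r|A|\le n$, we can choose uniformly at random $|A|$ disjoint $r$-sets, each meeting $A$ once. Let $V$ be the number of them that lie in $H_1$. For $j\le|A|$, the expectation $\mathbb E\binom Vj$ is a fixed positive multiple of $m_j(H_1)$. In particular, $\mathbb EV$ is determined by $|H_1|$.

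By convexity, all these expectations are minimised when $V$ takes at most two consecutive values. This happens when $H_1$ consists of all available sets through the vertices of some $A^*\subseteq A$, together with some sets through one further vertex of $A$. This form is preserved by taking complements among the sets that meet $A$ once.

We thus obtain another minimiser whose associated family $G^*$ has this form, with full vertices $A^*$ and at most one partial vertex $w$. Then $K(A^*)\subseteq G^*\subseteq K(A)$, and every vertex outside $A^*\cup\{w\}$ has weight at most $o(1)$.

The family $G^*$ again satisfies (17) and (18), so Lemma 5 applies to it. If (a) holds, we are done as above. If (b) holds, its covering set lies inside $A^*\cup\{w\}$, so $G^*$ is star-like. This proves Theorem 1. ∎
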